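\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Zb}{\overline{\mathcal Z}}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\Prob}{\mathscr P}
\newcommand{\Pp}{\mathscr P_{\!p}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Per}{Per}
\let\epsilon\varepsilon
\let\phi\varphi

\title[Compactness in Adapted Weak Topologies by Second Moments]{A Second-Moment Proof of the Compactness Criterion for Adapted Weak Topologies}
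\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sequence of laws of stochastic processes may converge weakly while the predictions of the future given the past fail to converge. Hellwig's information topology rules this out, at the price of having fewer compact sets. Eder identified the relatively compact ones: they are the tight sets on which a certain modulus of continuity tends to zero uniformly.

We give a short proof of this theorem, for arbitrary Polish state spaces and every Wasserstein exponent $1\le p<\infty$. Its core is an inequality between two conditional expectations, obtained by resampling one random variable and expanding a square. No compactness theory for laws of random measures is needed, and neither is any smoothing or discretization of the state space.
\end{abstract}

\maketitle

\section{Introduction}

Figure \ref{fig:two} shows two members of a family of processes with two time steps. Under $\mu_h$, $0\le h\le1$, the paths $(h,1)$ and $(-h,-1)$ have probability $1/2$ each. As $h\searrow0$ these laws converge weakly to $\mu_0$. Yet an observer of the first step can predict the second with certainty whenever $h>0$, and learns nothing when $h=0$.

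\begin{figure}[ht]
\begin{tikzpicture}[scale=.8]
\draw (0,0)--(1.5,0)--(3,.9) (1.5,0)--(3,-.9);
\fill (1.5,0) circle (1.5pt) (3,.9) circle (1.5pt) (3,-.9) circle (1.5pt);
\node at (.4,.7) {$\mu_0$};
\draw (6,0)--(7.5,.15)--(9,.9) (6,0)--(7.5,-.15)--(9,-.9);
\fill (7.5,.15) circle (1.5pt) (7.5,-.15) circle (1.5pt) (9,.9) circle (1.5pt) (9,-.9) circle (1.5pt);
\node at (6.4,.7) {$\mu_h$};
\end{tikzpicture}
\caption{Nearby paths, distant predictions.}
\label{fig:two}
\end{figure}

Topologies which detect this difference were proposed by Aldous \cite{Al81}, Hellwig \cite{He96} and Pflug and Pichler \cite{PfPi12}, among others. In finite discrete time they coincide \cite{BBBE20,Pa24}. In these topologies $(\mu_{1/n})_n$ has no convergent subsequence, so tightness does not imply relative compactness. The missing condition was found by Eder \cite{Ed19}. We recall the two definitions needed to state his result.

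Let $\Z$ carry a bounded, complete and separable metric, let $N\ge2$, and write $\Prob(\cdot)$ for spaces of Borel probability measures. For $\mu\in\Prob(\Z^N)$ and $1\le t<N$, take $(Z_1,\dots,Z_N)\sim\mu$ and let
\[
\I_t(\mu)\in\Prob\big(\Z^t\times\Prob(\Z^{N-t})\big)
\]
be the joint distribution of the past $(Z_1,\dots,Z_t)$ and of the conditional law of the future $(Z_{t+1},\dots,Z_N)$ given this past.

\begin{definition}
The \emph{information topology} is the coarsest topology on $\Prob(\Z^N)$ for which $\I_1,\dots,\I_{N-1}$ are continuous, the targets carrying the weak topology.
\end{definition}

\begin{definition}[Eder's modulus of continuity]\label{def:moc}
Let $\X,\Y$ be complete separable metric spaces, with metrics denoted by $\rho$. For a measure $\gamma$ on $(\X\times\Y)^2$, with coordinates $(x_1,y_1,x_2,y_2)$, put
\begin{equation}\label{eq:rho}
\rho^\X(\gamma):=\|\rho(x_1,x_2)\|_{L^1(\gamma)},\qquad
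\rho^\Y(\gamma):=\|\rho(y_1,y_2)\|_{L^1(\gamma)}.
\end{equation}
Given $\nu\in\Prob(\X\times\Y)$ and $\delta\ge0$, let $\Per(\nu,\delta)$ consist of the subprobability measures $\gamma$ with $\rho^\X(\gamma)\le\delta$ whose two marginals on $\X\times\Y$ are dominated by $\nu$. Then
\[
\omega_\nu(\delta):=\sup\{\rho^\Y(\gamma):\gamma\in\Per(\nu,\delta)\}.
\]
\end{definition}

For $\nu=\I_t(\mu)$ we use sum metrics on powers of $\Z$ and the $1$-Wasserstein metric on $\Prob(\Z^{N-t})$. In the example, exchanging the two paths moves the past by $2h$ and the prediction by $2$, so $\omega_{\I_1(\mu_h)}(2h)=2$ for all $h>0$.

\begin{theorem}[{Eder \cite[Theorem 1.4]{Ed19}}]\label{thm:weak}
A set $K\subseteq\Prob(\Z^N)$ has compact closure in the information topology if and only if
\begin{enumerate}
\item $K$ has compact closure in the weak topology, and
\item $\displaystyle\lim_{\delta\searrow0}\sup_{\mu\in K}\omega_{\I_t(\mu)}(\delta)=0$ for $1\le t<N$.
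\end{enumerate}
\end{theorem}

We prove this in the most general form given in \cite{Ed19}, which allows unbounded metrics, any exponent $p\in[1,\infty)$ and state spaces varying with time (Theorem \ref{thm:main}).

The original proof looks for a limit of $\I_t(\mu_n)$ in the ambient space of laws of random measures. It lifts relative compactness to that space (see also \cite{BBP19}), proves that $\nu\mapsto\omega_\nu(\delta)$ is continuous, and characterizes the measures concentrated on graphs by their modulus, using Lusin's theorem. A closedness argument then shows that the limits for the different $t$ come from a single process. The lifting step also underlies the Prokhorov theorem for filtered processes of Bartl, Beiglb\"ock and Pammer \cite{BBP21}, on which \cite{Pa24} builds. Lavenant and Savar\'e \cite{LaSa26} give a compactness criterion for measures concentrated on graphs; this concerns the same space as the intermediate result \cite[Theorem 2.10]{Ed19}. Closest to our approach is the work of Blanchet, Larsson, Park and Wiesel \cite{BLPW24}. For $\R^d$-valued processes they bound the adapted Wasserstein distance by the ordinary one, a version of Eder's modulus and a tail term. They do so by convolving with noise, and their constants depend on $d$.

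We take the weak limit $\mu$ of $(\mu_n)_n$ and compare its predictions with those of $\mu_n$ directly, one test function at a time. For a single test function predictions are conditional expectations, hence orthogonal projections. Any two projections satisfy
\begin{equation}\label{eq:proj}
(P-Q)^2=(1-Q)P+(1-P)Q .
\end{equation}
Let $P$ and $Q$ condition on the pasts of two closely coupled processes. Then $(1-Q)P$ measures how much a prediction for the first process still fluctuates once the past of the second is known, and this is bounded by the modulus of the first process. The other summand is bounded by the modulus of the second. Lemma \ref{lem:key} makes this precise in a few lines. The rest of the proof uses only the textbook facts listed in Section \ref{sec:conv}.

The algebra in \eqref{eq:proj} is classical \cite[I.4.6]{Ka95}, and second moments of conditional expectations are used in this subject in \cite{Pa24}. Going back and forth along couplings to produce an element of $\Per(\nu,\delta)$ is an idea from \cite[Lemma 4.2]{Ed19}. What we believe to be new is the resulting inequality, and the observation that it replaces the lifting, continuity and closedness arguments altogether.

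\section{Two Estimates for the Modulus of Continuity}

\subsection{Conventions for \texorpdfstring{$p$}{p}-Wasserstein spaces}\label{sec:conv}

Fix $1\le p<\infty$. Calligraphic letters $\X,\Y,\Z_t$ denote complete separable metric spaces, and products carry the $\ell^p$-sum of the metrics. The probability measures on $\X$ with finite $p$-th moment form a complete separable metric space $\Pp(\X)$ under the Wasserstein distance $\W_p$. From now on the norms in \eqref{eq:rho} are $L^p(\gamma)$-norms, and $\Per$ and $\omega$ are defined with these. We write $\alpha(f)=\int f\dd\alpha$.

Choose a base point $x_0\in\X$ and put $\phi_\X:=\rho(x_0,\cdot)^p$. On products we use the tuple of base points, and on $\Pp(\X)$ the base point $\delta_{x_0}$. Directly from the definition of $\W_p$,
\begin{equation}\label{eq:easy}
\W_p(\delta_{x_0},\alpha)^p=\alpha(\phi_\X),\qquad
|\alpha(f)-\beta(f)|\le\W_p(\alpha,\beta)\quad\text{for $1$-Lipschitz $f$}.
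\end{equation}
Besides Prokhorov's theorem for finite measures \cite[Theorem 8.6.2]{Bo07} we use three standard facts.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $\alpha_n\to\alpha$ in $\Pp(\X)$ if and only if $\alpha_n\to\alpha$ weakly and $\alpha_n(\phi_\X)\to\alpha(\phi_\X)$. In that case $\phi_\X$ is uniformly integrable, i.e.\ $\sup_n\alpha_n\big((\phi_\X-M)^+\big)\to0$ as $M\to\infty$ \cite[Definition 6.8, Theorem 6.9]{Vi09}.
\item\label{W2} There is a countable family of bounded Lipschitz functions $f$ on $\X$ such that probabilities $\alpha_n$ converge weakly to a probability $\alpha$ as soon as $\alpha_n(f)\to\alpha(f)$ for all $f$ in the family \cite[Section 5.1]{AGS08}.
\item\label{W3} If $\alpha_n\to\alpha$ in $\Pp(\X)$, there are random variables $X_n\sim\alpha_n$ and $X\sim\alpha$ on one probability space with $\|\rho(X_n,X)\|_p\to0$. This is Skorokhod's representation \cite[Theorem 8.5.4]{Bo07} combined with the uniform integrability in \ref{W1}.
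\end{enumerate}

For $(X,Y)\sim\mu\in\Pp(\X\times\Y)$, let $k_\mu:\X\to\Pp(\Y)$ be a Borel version of the conditional law of $Y$ given $X$, and let $\I(\mu)$ be the law of $(X,k_\mu(X))$. This measure is concentrated on the graph of $k_\mu$. By \eqref{eq:easy},
\begin{equation}\label{eq:moment}
\I(\mu)\big(\phi_{\X\times\Pp(\Y)}\big)=\E\big[\phi_\X(X)+k_\mu(X)(\phi_\Y)\big]=\mu(\phi_{\X\times\Y}),
\end{equation}
so $\I(\mu)\in\Pp(\X\times\Pp(\Y))$.

\subsection{The modulus near a graph}

The first lemma follows from the usual compactness argument for couplings. For a constant sequence it is one half of \cite[Lemma 2.7]{Ed19}; compare also \cite[Section 3.1]{LaSa26}.

\begin{lemma}\label{lem:graph}
Let $\nu_n\to\nu$ in $\Pp(\X\times\Y)$, where $\nu$ is concentrated on the graph of a Borel map $g:\X\to\Y$. If $\delta_n\to0$, then $\omega_{\nu_n}(\delta_n)\to0$.
\end{lemma}

\begin{proof}
We have to show that $\rho^\Y(\gamma_n)\to0$ for every choice of $\gamma_n\in\Per(\nu_n,\delta_n)$. The marginals of $\gamma_n$ are dominated by $\nu_n$, so $(\gamma_n)_n$ is tight. It therefore suffices to treat a subsequence converging weakly to some $\gamma$. Both marginals of $\gamma$ are dominated by $\nu$.

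The continuous functions $\rho(x_1,x_2)^p$ and $\rho(y_1,y_2)^p$ are bounded above by $2^{p-1}\big(\phi_{\X\times\Y}(x_1,y_1)+\phi_{\X\times\Y}(x_2,y_2)\big)$. By \ref{W1} they are uniformly integrable with respect to $(\gamma_n)_n$, so their integrals pass to the limit. In particular $\rho^\X(\gamma)=0$. Hence $x_1=x_2$ and $y_1=g(x_1)=g(x_2)=y_2$ hold $\gamma$-almost everywhere, and $\rho^\Y(\gamma_n)\to\rho^\Y(\gamma)=0$.
\end{proof}

\subsection{Resampling along a coupling}

\begin{lemma}\label{lem:key}
Let $\mu,\mu'\in\Pp(\X\times\Y)$, and let $(X,Y)\sim\mu$ and $(X',Y')\sim\mu'$ satisfy $\big\|\rho\big((X,Y),(X',Y')\big)\big\|_p\le\epsilon$. For every $1$-Lipschitz $f:\Y\to[-1,1]$,
\[
\E\Big[\big(k_\mu(X)(f)-k_{\mu'}(X')(f)\big)^2\Big]\le2\epsilon+\omega_{\I(\mu)}(2\epsilon)+\omega_{\I(\mu')}(2\epsilon).
\]
\end{lemma}

\begin{proof}
On an extension of the probability space, draw $\tilde X$ from the conditional law of $X$ given $X'$, conditionally independently of $(X,Y,Y')$ given $X'$. Then $(\tilde X,X')$ has the same law as $(X,X')$, so $\|\rho(X,\tilde X)\|_p\le2\epsilon$. Thus the law of $\big(X,k_\mu(X),\tilde X,k_\mu(\tilde X)\big)$ lies in $\Per(\I(\mu),2\epsilon)$, and
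\begin{equation}\label{eq:resample}
\E\,\W_p\big(k_\mu(X),k_\mu(\tilde X)\big)\le\omega_{\I(\mu)}(2\epsilon).
\end{equation}
Put $A:=k_\mu(X)(f)$, $\tilde A:=k_\mu(\tilde X)(f)$ and $A':=k_{\mu'}(X')(f)$. We have $A=\E[f(Y)\,|\,X]$ and, by conditional independence, $A'=\E[f(Y')\,|\,X',\tilde X]$. Together with $(\tilde X,X')\sim(X,X')$ this gives
\[
\E[A^2]=\E[Af(Y)],\qquad \E[AA']=\E[\tilde AA']=\E[\tilde Af(Y')].
\]
Subtracting, and using $|A|\le1$ and $|f|\le1$, we obtain
\begin{equation}\label{eq:half}
\E[A(A-A')]\le\E|f(Y)-f(Y')|+\E|A-\tilde A| .
\end{equation}
By \eqref{eq:easy} and \eqref{eq:resample}, the right-hand side is at most $\epsilon+\omega_{\I(\mu)}(2\epsilon)$. By symmetry, $\E[A'(A'-A)]\le\epsilon+\omega_{\I(\mu')}(2\epsilon)$. The sum of these two inequalities is the claim.
\end{proof}

\section{Relative Compactness in the Information Topology}

Let $N\ge2$ and $\Zb:=\Z_1\times\dots\times\Z_N$. For $1\le t<N$, let $\I_t$ be the map $\I$ associated with the splitting of $\Zb$ into $\X=\Z_1\times\dots\times\Z_t$ and $\Y=\Z_{t+1}\times\dots\times\Z_N$.

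\begin{definition}
The \emph{$\W_p$-information topology} is the coarsest topology on $\Pp(\Zb)$ for which $\I_1,\dots,\I_{N-1}$ are continuous, the targets carrying the metric $\W_p$.
\end{definition}

\begin{theorem}[{Eder \cite[Theorem 3.2]{Ed19}}]\label{thm:main}
A set $K\subseteq\Pp(\Zb)$ has compact closure in the $\W_p$-information topology if and only if
\begin{enumerate}
\item\label{it:tight} $K$ has compact closure with respect to $\W_p$, and
\item\label{it:equi} $\displaystyle\lim_{\delta\searrow0}\sup_{\mu\in K}\omega_{\I_t(\mu)}(\delta)=0$ for $1\le t<N$.
\end{enumerate}
\end{theorem}

Over a bounded metric space $\W_1$ induces the weak topology, so Theorem \ref{thm:weak} is the special case $p=1$, $\Z_t=\Z$. We deduce Theorem \ref{thm:main} from the following description of convergent sequences, which is proved right afterwards.

\begin{lemma}\label{lem:seq}
Let $\mu_n,\mu\in\Pp(\X\times\Y)$. Then $\I(\mu_n)\to\I(\mu)$ in $\W_p$ if and only if
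\begin{enumerate}[label=(\alph*)]
\item\label{it:a} $\mu_n\to\mu$ in $\W_p$, and
\item\label{it:b} $\omega_{\I(\mu_n)}(\delta_n)\to0$ for every sequence of positive numbers $\delta_n\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Applied to constant sequences, \ref{it:a} shows that each $\I_t$ is injective. The $\W_p$-information topology is therefore induced by the metric $\sum_t\W_p(\I_t(\mu),\I_t(\mu'))$, and we may argue with sequences.

Suppose that every sequence in $K$ has a subsequence converging in this metric. Then \ref{it:a} gives \ref{it:tight}. If \ref{it:equi} failed for some $t$, there would be $\mu_n\in K$ and $\delta_n\searrow0$ with $\inf_n\omega_{\I_t(\mu_n)}(\delta_n)>0$, and a convergent subsequence would violate \ref{it:b}.

Conversely, assume \ref{it:tight} and \ref{it:equi}. Every sequence in $K$ has a subsequence $(\mu_n)_n$ converging in $\W_p$ to some $\mu\in\Pp(\Zb)$. By \ref{it:equi} it satisfies \ref{it:b} for each $t$. Hence $\I_t(\mu_n)\to\I_t(\mu)$ for each $t$.
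\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:seq}]
Suppose that $\I(\mu_n)\to\I(\mu)$. Then \ref{it:b} is Lemma \ref{lem:graph}, with $\Pp(\Y)$ in place of $\Y$. If $g$ is bounded and Lipschitz on $\X\times\Y$, then by \eqref{eq:easy} so is $\hat g(x,\alpha):=\alpha(g(x,\cdot))$ on $\X\times\Pp(\Y)$. Hence $\mu_n(g)=\I(\mu_n)(\hat g)\to\I(\mu)(\hat g)=\mu(g)$. The $p$-th moments converge by \eqref{eq:moment}, and \ref{it:a} follows from \ref{W1} and \ref{W2}.

Now assume \ref{it:a} and \ref{it:b}. By \ref{W3} we can choose $(X_n,Y_n)\sim\mu_n$, $(X,Y)\sim\mu$ and positive $\epsilon_n\to0$ with $\big\|\rho\big((X_n,Y_n),(X,Y)\big)\big\|_p\le\epsilon_n$. Write $\kappa_n:=k_{\mu_n}(X_n)$, $\kappa:=k_\mu(X)$ and $\phi:=\phi_\Y$. We have $\omega_{\I(\mu_n)}(2\epsilon_n)\to0$ by \ref{it:b}, and $\omega_{\I(\mu)}(2\epsilon_n)\to0$ by Lemma \ref{lem:graph} for a constant sequence. After rescaling $f$, Lemma \ref{lem:key} therefore gives
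\begin{equation}\label{eq:test}
\E|\kappa_n(f)-\kappa(f)|\to0
\end{equation}
for every bounded Lipschitz $f$. This extends to $f=\phi$. Indeed, $\phi\wedge M$ is bounded and Lipschitz, and the truncation errors $\E|\kappa_n(\phi)-\kappa_n(\phi\wedge M)|=\E(\phi(Y_n)-M)^+$ and $\E(\phi(Y)-M)^+$ tend to $0$ as $M\to\infty$, uniformly in $n$, by \ref{W1}.

By \eqref{eq:test} and a diagonal argument, every subsequence has a further subsequence along which, almost surely, $\kappa_n(f)\to\kappa(f)$ for $f=\phi$ and for all $f$ in the countable family of \ref{W2}. Along it $\W_p(\kappa_n,\kappa)\to0$ almost surely, by \ref{W1}. Thus $\W_p(\kappa_n,\kappa)\to0$ in probability. By \eqref{eq:easy},
\[
\W_p(\kappa_n,\kappa)^p\le2^{p-1}\big(\kappa_n(\phi)+\kappa(\phi)\big),
\]
and the right-hand side is uniformly integrable because it converges in $L^1$. Since $(X_n,\kappa_n)\sim\I(\mu_n)$ and $(X,\kappa)\sim\I(\mu)$, we conclude that
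\[
\W_p\big(\I(\mu_n),\I(\mu)\big)^p\le\epsilon_n^p+\E\big[\W_p(\kappa_n,\kappa)^p\big]\to0.\qedhere
\]
\end{proof}

\section{Another Application of the Resampling Inequality}

The constants in Lemma \ref{lem:key} do not depend on $\X$. When the future takes values in an interval, this feature carries over to an explicit bound on the distance itself.

\begin{theorem}
Let $p=1$, let $\mu,\mu'\in\Prob_1(\X\times[0,1])$ and put $\epsilon:=\W_1(\mu,\mu')$. Then
\[
\W_1\big(\I(\mu),\I(\mu')\big)\le\epsilon+\big(2\epsilon+\omega_{\I(\mu)}(2\epsilon)+\omega_{\I(\mu')}(2\epsilon)\big)^{1/2}.
\]
\end{theorem}

\begin{proof}
Couple $(X,Y)\sim\mu$ and $(X',Y')\sim\mu'$ optimally. The derivation of \eqref{eq:half} used only that $f$ is Borel with $|f|\le1$, and $\tilde X$ does not depend on $f$. So we may take for $f$ the indicator $f_s$ of $[0,s]$; call the corresponding variables $A_s$ and $A_s'$. For $y,y'\in[0,1]$ and $\alpha,\beta\in\Prob([0,1])$,
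\[
\int_0^1|f_s(y)-f_s(y')|\dd s=|y-y'|,\qquad
\int_0^1|\alpha(f_s)-\beta(f_s)|\dd s=\W_1(\alpha,\beta),
\]
the latter being the usual formula for $\W_1$ on the line. Integrate \eqref{eq:half} over $s$, apply \eqref{eq:resample} and add the symmetric inequality. With Jensen's inequality this yields
\[
\Big(\E\,\W_1\big(k_\mu(X),k_{\mu'}(X')\big)\Big)^2\le\E\int_0^1(A_s-A_s')^2\dd s\le2\epsilon+\omega_{\I(\mu)}(2\epsilon)+\omega_{\I(\mu')}(2\epsilon).
\]
As $\E\,\rho(X,X')\le\epsilon$, the theorem follows.
\end{proof}

If $k_\mu$ and $k_{\mu'}$ are $L$-Lipschitz, both moduli are at most $L\delta$ at $\delta$, and the bound becomes $\epsilon+\sqrt{(2+4L)\epsilon}$. This is the square-root rate obtained in \cite{BLPW24} for $\R^d$-valued processes with any number of steps. Here there are only two steps and the second is one-dimensional, but the first may take values in any complete separable metric space.

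\end{document}
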